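\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{indentfirst}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tM}{\widetilde{M}}

\begin{document}

\title{Morse--Novikov cohomology and intermediate Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M^n$ be a closed manifold of almost nonnegative Ricci curvature whose $k$-th intermediate Ricci curvature is uniformly bounded from below. We show that if $k\le n/2$, then the Morse--Novikov cohomology $H^p(M,\theta)$ vanishes for all $p$ and all $[\theta]\neq0$. For general $k$ it vanishes when $p>k$ or $p<n-k$, and in the degrees $k$ and $n-k$ it vanishes for all but finitely many classes. In each remaining degree we construct an example, with almost nonnegative $k$-th intermediate Ricci curvature, for which it is nonzero for every $[\theta]\ne0$.
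\end{abstract}

\section{Introduction}

Throughout, $M^n$ is a closed connected smooth manifold. A closed real one form $\theta$ on $M$ twists the exterior derivative into the differential $d_\theta=d+\theta\wedge$. The cohomology $H^p(M,\theta)$ of $d_\theta$ is the Morse--Novikov cohomology of $M$. Up to isomorphism it is determined by the class $[\theta]\in H^1_{dR}(M)$.

Chen \cite[Theorem 1.1]{Ch} proved that $H^p(M,\theta)=0$ for all $p$ and all $[\theta]\neq0$ if $M$ has almost nonnegative sectional curvature. The proof uses the theorem of Kapovitch, Petrunin and Tuschmann \cite{KPT} that a finite cover of $M$ is a nilpotent space. Anderson's examples \cite{An} show that almost nonnegative Ricci curvature is not enough. Under that condition together with a lower bound on the curvature operator, Chen \cite[Theorem 1.4]{Ch} obtained vanishing for some multiple $t\theta$ of a given class. Huang and Zhang \cite{HZ} extended this to integral bounds on partial sums of eigenvalues of the curvature operator.

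More is known when almost nonnegative Ricci curvature is combined with a lower sectional curvature bound. Huang, Huang, Wang and Zhu \cite{HHWZ} showed that $M$ then fibers over a torus of dimension $b_1(M)$, and Wang \cite{Wa} showed that a finite cover fibers over a nilmanifold. Note that a fibration alone does not force vanishing for every nonzero class, see \cite[Example 1]{Ch}.

In this paper we assume no bound on the sectional curvature or on the curvature operator. For $1\le k\le n-1$ we write $\Ric_k\ge-K$ if
$$\sum_{j=1}^k\sec(v,e_j)\ge-K$$
for all orthonormal vectors $v,e_1,\dots,e_k$. The case $k=1$ is a sectional curvature bound and the case $k=n-1$ is a Ricci curvature bound. A bound $\Ric_k\ge-K$ implies $\Ric_j\ge-jK/k$ for $j\ge k$. We denote the diameter of a metric $g$ by $D(g)$. Our main result is the following.

\begin{thm}\label{main}
Let $1\le k\le n-1$ and $K\ge0$. Suppose that $M^n$ admits Riemannian metrics $g_i$, $i=1,2,\dots$, with
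$$\Ric(g_i)\ge-\frac1i,\qquad \Ric_k(g_i)\ge-K,\qquad D(g_i)\le1.$$
\begin{enumerate}
\item[(1)] If $k\le n/2$, then $H^p(M,\theta)=0$ for every $p$ and every $[\theta]\neq0$.
\item[(2)] If $p>k$ or $p<n-k$, then $H^p(M,\theta)=0$ for every $[\theta]\neq0$.
\item[(3)] If $p=k$ or $p=n-k$, then $H^p(M,\theta)=0$ for all but finitely many $[\theta]$.
\end{enumerate}
\end{thm}

The case $k=1$ of (1) already contains both of Chen's theorems. The proof gives (1) and (2) for every complex rank one local system of infinite order.

Theorem \ref{main} rests on the existence of special representatives of cohomology classes. Call a closed one form $\theta$ on $(M,g)$ \emph{$k$-admissible} if
\begin{equation}\label{adm}
\tr_P\nabla\theta+\frac1n|\theta|^2>0
\quad\text{for every $x\in M$ and every $k$-plane }P\subset\ker\theta_x .
\end{equation}
Here $\tr_P$ is the trace of the restriction to $P$. At a zero of $\theta$ the condition applies to all $k$-planes. For $\xi\in H^1_{dR}(M)$ let $\|\xi\|_g$ be the maximum of the pointwise norm of its harmonic representative.

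\begin{thm}\label{key}
For all $n$, $K\ge0$ and $\tau>0$ there is $\varepsilon=\varepsilon(n,K,\tau)>0$ with the following property. If
\begin{equation}\label{hyp}
\Ric(g)\ge-\varepsilon,\qquad \Ric_k(g)\ge-K,\qquad D(g)\le1,
\end{equation}
then every class $\xi$ with $\|\xi\|_g\ge\tau$ has a $k$-admissible representative.
\end{thm}

Theorem \ref{main} says nothing about the degrees $n-k<p<k$. Vanishing fails in each of them, even under a stronger curvature assumption.

\begin{thm}\label{sharp}
Let $k\le n-1$ and $n-k<p<k$. There is a closed orientable manifold $M^n$ with $\pi_1(M)=\Z$ which admits metrics $g_i$ with
$$\Ric_k(g_i)\ge-\frac1i,\qquad D(g_i)\le1,$$
and such that $H^p(M,\theta)\neq0$ for every $[\theta]\neq0$. No finite cover of $M$ fibers over the circle. If $n=2p$, then $\chi(M)=2(-1)^p$.
\end{thm}

Thus, for every $n$ and $k$, we know exactly in which degrees the curvature assumptions force vanishing for all but finitely many classes. For even $n$ the bound $k\le n/2$ in Theorem \ref{main}(1) is optimal. We leave one question open, namely whether nonzero exceptional classes can occur in Theorem \ref{main}(3) when $n/2<k<n-1$. For $k=n-1$ they cannot, by \cite[Theorem 2.3]{Ch} and \cite{KW}.

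The next consequence of Theorem \ref{key} is known for $k=1$ by \cite{HHWZ}, which extends work of Yamaguchi \cite{Ya} and Fukaya--Yamaguchi \cite{FY}.

\begin{cor}\label{fib}
There is $\varepsilon(n,K)>0$ such that the following holds for $k\le(n+1)/2$. If $(M^n,g)$ satisfies \eqref{hyp} and $\pi_1(M)$ is infinite, then $\chi(M)=0$, and the signature of $M$ vanishes if $M$ is oriented. If moreover $n\ge6$, then a finite cover of $M$ fibers over the circle.
\end{cor}

By Theorem \ref{sharp} with $p=k-1$, the fibering statement fails for every larger $k$.

The link between $\Ric_k$, partially convex functions and Morse indices goes back to Wu \cite{Wu} and Shen \cite{Sh}. Reiser and Zarei \cite{RZ} recently proved a vanishing theorem for local Betti numbers under lower bounds on $\Ric_k$ and on the volume. In our setting the metrics may collapse and the curvature has no positivity, so the strict inequality in \eqref{adm} needs another source.

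To prove Theorem \ref{key} we first replace the primitives $\pm u$ of a harmonic one form by functions $f$ and $h$ whose Hessians have almost nonpositive trace on all $(k+1)$-planes. We then minimize an action over paths $\gamma$ starting at $x$, with potential a small multiple of $f$ and with a terminal cost built from $h$. For a $k$-plane $P$ orthogonal to the unit tangent $T$ of $\gamma$, we have $\tr_P\Hess f\le-\Hess f(T,T)$ up to a small error. The right side is almost a derivative along $\gamma$. Integrating it in the second variation produces a boundary term, and this term gives \eqref{adm}.

The gradient flow of an admissible form contracts twisted forms of degree greater than $k$. This proves vanishing for classes which are not too small. An arithmetic argument handles the small ones. We deduce Theorem \ref{main} and Corollary \ref{fib} in section 3, prove Theorem \ref{key} in sections 4 and 5, and prove Theorem \ref{sharp} in section 6.

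\section{Local systems and Novikov homology}

We recall some standard facts, see \cite[section 2]{Ch} and \cite{Fa}. A character $\rho:\pi_1(M)\to\C^*$ defines a rank one local system $\C_\rho$ and a class $\xi_\rho=\log|\rho|\in H^1_{dR}(M)$. If $\theta$ represents $\xi_\rho$, then $H^*(M,\C_\rho)$ is the cohomology of $d+\theta\wedge$ acting on forms with values in a flat Hermitian line bundle. For $\rho(\gamma)=\exp\int_\gamma\theta$ this bundle is trivial and
$$H^p(M,\C_\rho)\simeq H^p(M,\theta)\otimes\C .$$
This character has infinite order when $[\theta]\ne0$. Put
$$\mathcal V^p(M)=\{\rho\in\operatorname{Hom}(\pi_1(M),\C^*):H^p(M,\C_\rho)\ne0\}.$$

\begin{thm}\label{basic}
\begin{enumerate}
\item[(1)] $\sum_p(-1)^p\dim H^p(M,\C_\rho)=\chi(M)$.
\item[(2)] $\rho\in\mathcal V^p(M)$ if and only if $w\rho^{-1}\in\mathcal V^{n-p}(M)$, where $w$ is the orientation character.
\item[(3)] $\mathcal V^p(M)$ is an affine algebraic set defined over $\mathbb Q$.
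\item[(4)] Pullback to a finite cover is injective on $H^p(M,\C_\rho)$.
\end{enumerate}
\end{thm}

Parts (1) and (3) follow from the cellular cochain complex, whose differentials are matrices over $\Z[H_1(M;\Z)]$ evaluated at $\rho$. Part (2) is Poincar\'e duality, and part (4) follows from the transfer.

For $\xi\neq0$ let $\Lambda_\xi$ be the Novikov--Sikorav ring. It consists of the formal sums $\sum n_\gamma\gamma$, with $\gamma\in\pi_1(M)$ and $n_\gamma\in\Z$, such that for each $c\in\R$ only finitely many $\gamma$ have $n_\gamma\ne0$ and $\xi(\gamma)>c$. It does not change when $\xi$ is multiplied by a positive number. We write $\pi:\tM\to M$ for the universal cover.

\begin{thm}[Novikov complex, see \cite{Fa}]\label{nov}
Let $\theta$ be a closed one form with nondegenerate zeros representing $\xi\ne0$. Then $\Lambda_\xi\otimes_{\Z[\pi_1(M)]}C_*(\tM)$ is chain homotopy equivalent to a free $\Lambda_\xi$-complex with one generator of degree $j$ for each zero of $\theta$ of index $j$.
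\end{thm}

For a symmetric form or endomorphism $A$ of a Euclidean space, $\mu_j(A)$ denotes the sum of its $j$ largest eigenvalues. It is the maximum of $\tr_PA$ over $j$-planes $P$, and $\mu_j(A)\le\frac jk\mu_k(A)$ for $j\ge k$.

\section{Admissible forms and vanishing}

In this section we deduce Theorem \ref{main} and Corollary \ref{fib} from Theorem \ref{key}.

\begin{lem}\label{flow}
Let $\theta$ represent $\xi_\rho$. Suppose that there are a vector field $V$ and a metric $\hat g$ such that, with eigenvalues taken relative to $\hat g$,
$$\mu_p\big(\tfrac12L_V\hat g\big)+\theta(V)<0\quad\text{on }M.$$
Then $H^p(M,\C_\rho)=0$.
\end{lem}

\begin{proof}
Let $\phi_s$ be the flow of $V$. For a $d_\theta$-closed $p$-form $\beta$ with values in the flat Hermitian line bundle, put
$$\beta_s=\exp\Big(\int_0^s\theta(V)\circ\phi_t\,dt\Big)\,\phi_s^*\beta,$$
where the values are parallel transported along the flow lines. Then $d_\theta\beta_s=0$ and $\partial_s\beta_s=(L_V+\theta(V))\beta_s=d_\theta i_V\beta_s$. So all the $\beta_s$ are cohomologous.

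The logarithm of the $\hat g$-volume of a simple $p$-vector grows along the flow at rate at most $\mu_p(\frac12L_V\hat g)$. Hence $\beta_s\to0$ uniformly as $s\to\infty$. The harmonic part of $\beta_s$ does not depend on $s$, so it is zero.
\end{proof}

\begin{lem}\label{van}
Let $\theta$ be $k$-admissible.
\begin{enumerate}
\item[(1)] If $p>k$ and $\xi_\rho=[\theta]$, then $H^p(M,\C_\rho)=0$.
\item[(2)] There are $t_0>0$ and a bounded neighborhood $U$ of $[\theta]$ in $H^1_{dR}(M)$ such that $H^p(M,\C_\rho)=0$ whenever $p\ge k$ and $\xi_\rho\in tU$ for some $t\ge t_0$.
\item[(3)] The class $[\theta]$ has a representative whose zeros are nondegenerate and have index at most $k-1$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $V=-\theta^\sharp$ and $A=-\nabla\theta=\frac12L_Vg$. By \eqref{adm}, $\mu_k(A)<0$ on an open neighborhood $Z$ of the zero set of $\theta$.

(1) For $\sigma>0$ let $\hat g$ be the metric whose dual is $g^{-1}+\sigma^{-2}V\otimes V$. Then $\hat g=g(S\,\cdot,S\,\cdot)$, where $S$ is the identity on $\ker\theta$ and multiplies $V$ by $\sigma/\sqrt{\sigma^2+|\theta|^2}$. Since $L_V(V\otimes V)=0$, we have $L_V\hat g^{-1}=L_Vg^{-1}$. It follows that the eigenvalues of $\frac12L_V\hat g$ relative to $\hat g$ are those of $SAS$ relative to $g$. By Lemma \ref{flow} it suffices to show that $\mu_p(SAS)<|\theta|^2$ for small $\sigma$.

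Every $p$-plane has an orthonormal basis $e_1,\dots,e_p$ with $e_1,\dots,e_{p-1}\in\ker\theta$. The trace of $SAS$ on it is
$$\sum_{j<p}A(e_j,e_j)+A(Se_p,Se_p).$$
The vector $Se_p$ is orthogonal to $e_1,\dots,e_{p-1}$ and has length at most $1$. So this trace is a convex combination of a trace of $A$ on a $(p-1)$-plane and a trace of $A$ on a $p$-plane. As $p-1\ge k$, it is negative on $Z$.

On the compact set $M\setminus Z$, the endomorphism $S$ converges uniformly as $\sigma\to0$ to the orthogonal projection $\Pi$ onto $\ker\theta$. At each point of this set, for $j=p-1$ or $j=p$,
$$\mu_p(\Pi A\Pi)=\mu_j(A|_{\ker\theta})\le\frac jk\,\mu_k(A|_{\ker\theta})<|\theta|^2 .$$
This proves (1).

(2) By compactness there is $t_1>0$ with $\mu_k(-\nabla\theta)<t_1|\theta|^2$ on $M$. The same inequality holds for all closed forms $\theta'$ which are $C^1$-close to $\theta$. For $t\ge nt_1$, apply Lemma \ref{flow} to the form $t\theta'$, the field $-\theta'^\sharp$ and the metric $g$.

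(3) A generic small exact perturbation $\theta'$ of $\theta$ has nondegenerate zeros, and $\mu_k(-\nabla\theta')<0$ at each of them. So $\nabla\theta'$ has at most $k-1$ negative eigenvalues there.
\end{proof}

The next lemma is related to the finiteness criterion of Dwyer and Fried \cite{DF} and to the use of algebraic integers in Novikov inequalities \cite{Fa}.

\begin{lem}\label{unit}
Suppose that every nonzero class has a positive multiple with a $k$-admissible representative, and let $p\ge k$. Then $\mathcal V^p(M)$ is finite, and the values of its elements are units of a number field.
\end{lem}

\begin{proof}
The sphere of rays in $H^1_{dR}(M)$ is compact. So Lemma \ref{van}(2) shows that $\xi_\rho$ is bounded for $\rho\in\mathcal V^p(M)$. Hence $\mathcal V^p(M)$ is a compact complex affine algebraic set, and is therefore finite. As it is defined over $\mathbb Q$, the values of its elements lie in a Galois number field $F$, and $\operatorname{Gal}(F/\mathbb Q)$ preserves $\mathcal V^p(M)$.

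Suppose that some value of $\rho\in\mathcal V^p(M)$ is not a unit. Then $\xi=\log|\rho|_v$ is a nonzero real class for some nonarchimedean absolute value $|\cdot|_v$ of $F$. For $\sum n_\gamma\gamma\in\Lambda_\xi$ the terms of $\sum n_\gamma\rho(\gamma)$ tend to zero in the completion $F_v$. So $\rho$ extends to a ring homomorphism $\Lambda_\xi\to F_v$. By Theorem \ref{nov} and Lemma \ref{van}(3), the homology of $M$ with coefficients in $F_v$ twisted by $\rho$ vanishes in degrees at least $k$. The same holds for $\rho^{-1}$. Twisted Betti numbers do not change under field extensions, so $H^p(M,\C_\rho)=0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{key} with $\tau=1$, Lemma \ref{unit} applies to $(M,g_i)$ for large $i$. Together with Theorem \ref{basic}(2), this proves (3).

Let $p>k$ and let $F$ be the field in the proof of Lemma \ref{unit}. The logarithmic embedding of the units of $F$ has discrete image, and its kernel consists of roots of unity. So there is $\tau>0$ such that a unit $z\in F$ is a root of unity whenever $\big|\log|z'|\big|\le3\tau$ for all conjugates $z'$ of $z$. This $\tau$ depends only on the topology of $M$.

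Choose $i$ with $1/i\le\varepsilon(n,K,\tau)$. By Theorem \ref{key} and Lemma \ref{van}(1), we have $\|\xi_\rho\|_{g_i}<\tau$ for all $\rho\in\mathcal V^p(M)$. The group $\pi_1(M)$ is generated by loops $\gamma$ of $g_i$-length at most $3$. For these, $\big|\log|\rho(\gamma)|\big|\le3\tau$, and the same bound holds for every Galois conjugate of $\rho$. Hence each $\rho(\gamma)$ is a root of unity, and $\rho$ has finite order. By Theorem \ref{basic}(2) the same conclusion holds for $p<n-k$. This proves (2).

If $2k<n$, then (2) covers all degrees. If $2k=n$, it covers all degrees except $k$. In that case Theorem \ref{basic}(1) gives $\dim H^k(M,\theta)=|\chi(M)|$ for every $[\theta]\ne0$, and this number is zero by (3). This proves (1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{fib}]
By Kapovitch and Wilking \cite{KW}, for small $\varepsilon$ there is a cover $M'$ of degree at most $C(n)$ with nilpotent fundamental group. This group is infinite, so $b_1(M')>0$. The diameter of $M'$ is at most $2C(n)$. After rescaling and decreasing $\varepsilon$, Theorem \ref{key} applies to $M'$ with $\tau=1$.

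Since $2k\le n+1$, every degree satisfies $p\ge k$ or $p\le n-k$. So all the sets $\mathcal V^p(M')$ are finite, and there is a unitary character $\rho$ with $H^*(M',\C_\rho)=0$. Twisting by a flat unitary line bundle changes neither the Euler characteristic nor, by the index theorem, the signature. So both vanish for $M'$, and hence for $M$.

Let $\xi\neq0$ be an integral class on $M'$. Apply Lemma \ref{van}(3) to positive multiples of $\xi$ and of $-\xi$. We see that each of $\pm\xi$ has one Morse representative with all indices at most $k-1$, and another with all indices at least $n-k+1\ge k$. Pull these forms back to a finite cover $M''$ with torsion free nilpotent fundamental group, and rescale $\xi$ to be primitive there. By Theorem \ref{nov}, the homology of $M''$ with coefficients in $\Lambda_\xi$ and in $\Lambda_{-\xi}$ vanishes.

The kernel of $\xi$ in $\pi_1(M'')$ is finitely presented. So by Ranicki's criterion \cite{Ra} the infinite cyclic cover of $M''$ is finitely dominated. For $n\ge6$ the only remaining obstruction to fibering lies in the Whitehead group of $\pi_1(M'')$, by \cite{Far,Si}. This group is zero for finitely generated torsion free nilpotent groups \cite{FH}.
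\end{proof}

\section{Partially concave primitives}

In this section and the next, $(M,g)$ satisfies \eqref{hyp} with $\varepsilon\le1$. Constants $C$, and the constants implicit in $O(\cdot)$, depend only on $n$ and $K$. The Jacobi operator $R_v=R(\cdot,v)v$ vanishes on $v$, and any $k$ of its eigenvalues on $v^\perp$ have sum at least $-K|v|^2$. Hence
\begin{equation}\label{jac}
\tr_UR_v\ge-2K|v|^2\quad\text{for every $(k+1)$-plane }U.
\end{equation}

A function $\psi$ on $\tM$ is called \emph{equivariant} if each deck transformation changes it by a constant. An \emph{upper support} of $\psi$ at $x$ is a smooth function $\varphi\ge\psi$ near $x$ with $\varphi(x)=\psi(x)$. We need a form of Richberg's patching argument \cite{Ri} which keeps track of gradients.

\begin{lem}\label{smooth}
Let $\psi$ be continuous and equivariant, let $\eta>0$, and let $\mathcal O$ be an open subset of $T^*M\oplus S^2T^*M$. Suppose that $\psi$ has at every point an upper support $\varphi$ with $(d\varphi,\Hess\varphi)\in\mathcal O$ at that point. Then there are a compact set $\mathcal K\subset\mathcal O$ and smooth functions $\psi_\sigma$, for small $\sigma>0$, with the following properties. The difference $\psi_\sigma-\psi$ descends to $M$ and has absolute value less than $\eta$. At each point there are finitely many $(q_j,A_j)\in\mathcal K$ and weights $m_j\ge0$ of sum $1$ such that, with $\bar q=\sum m_jq_j$,
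\begin{equation}\label{soft}
d\psi_\sigma=\bar q+o(1),\qquad
\Hess\psi_\sigma=\sum m_jA_j-\frac1\sigma\sum m_j(q_j-\bar q)^{\otimes2}+o(1).
\end{equation}
The errors tend to zero uniformly as $\sigma\to0$.
\end{lem}

\begin{proof}
Add $d(x,\cdot)^4$ to the upper support at $x$, and restrict it to a small closed ball $B_x$ on which its differential and Hessian lie in $\mathcal O$. Then subtract a sufficiently small positive constant, less than $\eta/2$. We get a function $\varphi_x>\psi-\eta/2$ with $\varphi_x(x)<\psi(x)$, and with $\varphi_x>\psi$ outside the open ball of half the radius. Choose a cutoff $0\le\chi_x\le1$ supported in the interior of $B_x$ and equal to $1$ on this smaller ball.

The projections of finitely many of the sets $\{\varphi_x<\psi\}$ cover $M$. Move the corresponding functions by deck transformations, adding the periods of $\psi$. This gives a locally finite family $(\varphi_j,\chi_j)$. Put
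$$\psi_\sigma=-\sigma\log\sum_j\chi_je^{-\varphi_j/\sigma},\qquad m_j=\chi_je^{(\psi_\sigma-\varphi_j)/\sigma}.$$
At every point the smallest $\varphi_j$ is less than $\psi$, so its cutoff equals $1$. Hence $\psi_\sigma\to\min_j\varphi_j$ uniformly. There is $c>0$ with $\varphi_j\ge\psi+c$ on the support of $d\chi_j$ for every $j$. So all terms containing derivatives of cutoffs are exponentially small in $1/\sigma$, and differentiation gives \eqref{soft}.
\end{proof}

Let $\omega$ be a harmonic one form with $\max|\omega|=1$, and let $u$ be a primitive of $\pi^*\omega$. The Bochner formula and the mean value inequality (\cite{Be}, see \cite[Lemma 5.3]{Ch}) give
\begin{equation}\label{boch}
\frac1{\vol M}\int_M|\nabla\omega|^2\le\varepsilon,\qquad
\frac1{\vol M}\int_M(1-|\omega|^2)\le\varepsilon'.
\end{equation}
Here and below $\varepsilon'$ denotes various quantities which depend only on $n$ and $\varepsilon$ and tend to $0$ with $\varepsilon$.

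\begin{lem}\label{slope}
For $x\in\tM$ and $0<L\le1$ there is $x'$ with $d(x,x')\le L$ and $u(x')\ge u(x)+L-\varepsilon'$.
\end{lem}

\begin{proof}
The flow $\phi_s$ of $\omega^\sharp$ preserves volume. So the nonnegative function $\int_0^1(1-|\omega|^2)\circ\phi_s\,ds$ has mean at most $\varepsilon'$. By the Bishop--Gromov inequality, every $x$ is within distance $\varepsilon'$ of a point $y$ where this function is at most $\varepsilon'$. On $\tM$ we then have $d(y,\phi_Ly)\le L$ and $u(\phi_Ly)\ge u(y)+L-\varepsilon'$. Since $u$ is $1$-Lipschitz, we obtain $x'$ by moving $\phi_Ly$ a distance at most $\varepsilon'$ towards $x$.
\end{proof}

We now turn the integral bound on $\Hess u$ into a pointwise one-sided bound for a nearby function. The Jacobian estimate in the proof is the Riemannian Alexandrov--Bakelman--Pucci argument of Cabr\'e \cite{Ca}, see also \cite{WZ}.

\begin{thm}\label{prim}
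Let $0<\delta,L\le1$. If $\varepsilon$ is sufficiently small in terms of $n,K,\delta$, then there are smooth equivariant functions $f,h$ and a number $0<c\le1$ such that:
\begin{enumerate}
\item[(1)] $[df]=c[\omega]$ and $[dh]=-c[\omega]$;
\item[(2)] $|\nabla f|\le1$, $|\nabla h|\le1$ and $|f+h|\le\delta$;
\item[(3)] $\mu_{k+1}(\Hess f)\le\delta$ and $\mu_{k+1}(\Hess h)\le\delta$;
\item[(4)] for every $x$ there is $x'$ with $d(x,x')\le L$ and $f(x')\ge f(x)+L-\delta$.
\end{enumerate}
\end{thm}

\begin{proof}
For $0<a\le1$ define
\begin{equation}\label{f0}
f_0(x)=\frac1{\vol M}\int_M\ \min_{y\in\tM}\Big[\frac{d(x,y)^2}{2a}+u(y)+\frac a2\,d(\pi y,z)^2\Big]\,dz .
\end{equation}
This function is continuous, $f_0-u$ descends to $M$, and $|f_0-u|\le a/2$. The sum of the last two terms in the bracket is $(1+a)$-Lipschitz in $y$. So every minimizer satisfies $d(x,y)\le2a$.

Fix $x$. The set of pairs $(z,y)$ in which $y$ is a minimizer for $z$ is compact, so there is a Borel choice $z\mapsto y(z)$ of minimizers. We claim that
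\begin{equation}\label{abp}
\frac1{\vol M}\int_M|\Hess u|(y(z))\,dz\le Ca^{-2n}\sqrt\varepsilon .
\end{equation}

Let $y$ be any minimizer for $z$. Each of the two squared distance functions in \eqref{f0} has an upper support at $y$. By minimality, each of them is therefore also touched from below at $y$ by a smooth function. A squared distance function has second difference quotients unbounded from below at a cut point \cite[Proposition 2.5]{CMS}. Hence $y$ is not a cut point of $x$, and $\pi y$ is not a cut point of $z$.

Off the cut locus of $x$ put
$$F=\frac{d(x,\cdot)^2}{2a}+u,\qquad \Phi(y)=\pi\big(\exp_y(\nabla F(y)/a)\big).$$
At the minimizer $y$, the first order condition says that $\Phi(y)=z$, and that $v=\pi_*\nabla F(y)/a$ is the initial vector of the minimal geodesic from $\pi y$ to $z$. Differentiating the identity $\exp(-\nabla\frac12d(\cdot,z)^2)=z$ gives
$$d\Phi_y=(d\exp_{\pi y})_v\circ\Big(\frac1a\Hess F+\frac12\Hess d(\cdot,z)^2\Big).$$
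The first factor has determinant at most $C$ by Bishop's inequality. The second factor is nonnegative by minimality. Its trace is at most $Ca^{-2}$, by Laplacian comparison and $\Delta u=0$. So $|\det d\Phi_y|\le Ca^{-2n}$.

Let $Y$ be the image of $z\mapsto y(z)$. It is a Borel set, and $\Phi:Y\to M$ is a bijection. Moreover $\pi$ is injective on $Y$. Indeed, if $\pi y(z)=\pi y(z')$, then both points minimize $F$ on the same fiber of $\pi$. So $y(z)$ is also a minimizer for $z'$, and $z'=\Phi(y(z))=z$. The area formula now gives
$$\int_M|\Hess u|(y(z))\,dz=\int_Y|\Hess u|\,|\det d\Phi|\le Ca^{-2n}\int_M|\nabla\omega| ,$$
and \eqref{abp} follows from \eqref{boch}.

Next we construct an upper support of $f_0$ at $x$. For each $z$ let $\gamma_1,\gamma_2$ be the minimal geodesics from $x$ to $y(z)$ and from $\pi y(z)$ to $z$, parametrized on $[0,1]$. Transport a small vector $X\in T_x\tM$ in parallel along $\gamma_1$ and then along $\gamma_2$, obtaining fields $X_1,X_2$. Consider the curves $\exp X_1(s)$ and $\exp((1-s)X_2(s))$. Let $E_1(X),E_2(X)$ be their energies $\frac12\int|\partial_s|^2ds$, and put
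$$\varphi_z(\exp_xX)=\frac1aE_1(X)+u(\exp X_1(1))+aE_2(X).$$
This is an upper support at $x$ of the integrand in \eqref{f0}. The first and second variation formulas and \eqref{jac} give, at $x$,
$$|\nabla\varphi_z|\le1+a,\qquad \mu_{k+1}(\Hess\varphi_z)\le8Ka+\sqrt n\,|\Hess u|(y(z))+(n+2K)a .$$
The function $\varphi_z$ depends smoothly on the initial vectors of $\gamma_1$ and $\gamma_2$, which range in a compact set. So the average $\varphi$ of the $\varphi_z$ over $z$ is a smooth upper support of $f_0$. By \eqref{abp}, if $\sqrt\varepsilon\le a^{2n+1}$, then at $x$
$$|\nabla\varphi|<1+2a,\qquad\mu_{k+1}(\Hess\varphi)<Ca.$$

These conditions are open and convex, and they are preserved by subtracting a nonnegative form from the Hessian. So Lemma \ref{smooth} gives a smooth function $f_+$ which satisfies them everywhere, such that $f_+-u$ descends to $M$ and $|f_+-u|\le a$. Let $f_-$ be obtained from $-u$ in the same way. Put $c=1/(1+2a)$, $f=cf_+$ and $h=cf_-$. If first $a$ and then $\varepsilon$ are small enough, then (1)--(3) hold, and (4) follows from Lemma \ref{slope}.
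\end{proof}

\section{Proof of Theorem \ref{key}}

Let $\omega$ be the harmonic representative of $\xi/\|\xi\|_g$. Put $\lambda=\min\{1,\tau/n\}$. Let $L>0$ be small in terms of $n,K,\lambda$, put $\delta=L^4$, and take $\varepsilon,f,h,c$ from Theorem \ref{prim}.

We first modify $h$ so as to control traces on $k$-planes orthogonal to the gradient. The function $G(\ell)=\ell+L(\ell-L)^2$ is increasing on $[0,\infty)$. Define
$$\bar h(x)=\min_{y\in\tM}\big[G(d(x,y))+h(y)\big].$$
This function is continuous, and $\bar h-h$ descends to $M$.

\begin{lem}\label{term}
We have $h\le\bar h\le h+4\delta$. At every point, $\bar h$ has an upper support $\varphi$ such that, at that point, $|\nabla\varphi|=1+O(L)$ and $\tr_P\Hess\varphi\le CL$ for every $k$-plane $P\perp\nabla\varphi$.
\end{lem}

\begin{proof}
The point $x'$ of Theorem \ref{prim}(4) satisfies $L-\delta\le d(x,x')\le L$ and $h(x')\le h(x)-L+3\delta$. So $\bar h(x)\le h(x)+4\delta$. Let $y$ be a minimizer and $\ell=d(x,y)$. Since $h$ is $1$-Lipschitz, $\bar h(x)\ge h(x)+L(\ell-L)^2$. Hence $|\ell-L|\le2L^{3/2}\le L/2$.

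Let $\beta$ be a unit speed minimal geodesic from $x$ to $y$, extended beyond $y$. The function $G(t)+h(\beta(t))$ has a local minimum at $t=\ell$, so $\Hess h(\beta',\beta')\ge-2L$ at $y$. By Theorem \ref{prim}(3), the trace of $\Hess h$ on a $k$-plane orthogonal to $\beta'(\ell)$ is at most $\delta+2L$. The first order condition at $y$ is $\nabla h(y)=-G'(\ell)\beta'(\ell)$.

For small $X\in T_x\tM$ let $X(t)$ be its parallel extension along $\beta$, and let $\ell(X)$ be the length of the curve $\exp X(t)$, $0\le t\le\ell$. Then
$$\varphi(\exp_xX)=G(\ell(X))+h(\exp X(\ell))$$
is an upper support of $\bar h$. The first variation of $\ell(X)$ vanishes, so $\nabla\varphi(x)=-G'(\ell)\beta'(0)$. For $P\perp\beta'(0)$, the second variation of length gives
$$\tr_P\Hess\varphi\le G'(\ell)K\ell+\delta+2L\le CL.\qedhere$$
\end{proof}

Let $w(s)=1-s/L$. For paths $\gamma:[0,L]\to\tM$ of finite energy put
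$$\mathcal A(\gamma)=\int_0^L\Big(\frac12|\gamma'|^2+\lambda w(s)f(\gamma(s))\Big)ds+\bar h(\gamma(L)),
\qquad \psi(x)=\min_{\gamma(0)=x}\mathcal A(\gamma).$$
Since $f$ and $\bar h$ are continuous and grow at most linearly, the minimum is attained and $\psi$ is continuous. It is equivariant, with the periods of $-c(1-\lambda L/2)\omega$. The following estimate is the heart of the proof.

\begin{lem}\label{gain}
At every point, $\psi$ has an upper support $\Psi$ such that, at that point, $\nabla\Psi\ne0$ and
$$\tr_P\Hess\Psi\le-\lambda\big(1+\langle\nabla f,\nabla\Psi\rangle\big)+CL$$
for every $k$-plane $P\perp\nabla\Psi$.
\end{lem}

\begin{proof}
Let $\gamma$ be a minimizer starting at $x$, and let $\varphi$ be the upper support of $\bar h$ at $\gamma(L)$ from Lemma \ref{term}. The path $\gamma$ remains a local minimizer when $\bar h$ is replaced by $\varphi$. So it is smooth and
$$\gamma''=\lambda w\nabla f,\qquad\gamma'(L)=-\nabla\varphi .$$
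Thus $|\gamma'|=1+O(L)$, and the unit tangent $T$ satisfies $|T'|\le2$.

We compare $\gamma$ with a constant speed minimal geodesic from $x$ to the point $x'$ of Theorem \ref{prim}(4). Along both paths $f=f(x)+O(L)$. Also $\bar h=-f+O(\delta)$. So the action of the geodesic is at most
$$\tfrac12L+\tfrac12\lambda Lf(x)-f(x)-L+O(L^2),$$
while
$$\mathcal A(\gamma)=\tfrac12L+\tfrac12\lambda Lf(x)-f(\gamma(L))+O(L^2).$$
Hence
\begin{equation}\label{rise}
f(\gamma(L))-f(x)\ge L-CL^2 .
\end{equation}

Extend each $X\in T_x\tM$ along $\gamma$ by solving $X'=\langle X,T\rangle T'-\langle X,T'\rangle T$. This transport is isometric and preserves $T$. Let $\Psi(\exp_xX)$ be the action of the path $\exp X(s)$, with $\varphi$ in place of $\bar h$. Then $\Psi$ is an upper support of $\psi$, and $\nabla\Psi(x)=-\gamma'(0)$.

Let $P\perp\gamma'(0)$ be a $k$-plane. Transport an orthonormal basis of $P$ to fields $X_1,\dots,X_k$ spanning $P(s)\perp T(s)$. The second variation formula reads
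$$\tr_P\Hess\Psi=\int_0^L\Big(\sum_j|X_j'|^2-\tr_{P(s)}R_{\gamma'}+\lambda w\tr_{P(s)}\Hess f\Big)ds+\tr_{P(L)}\Hess\varphi .$$
We have $\sum|X_j'|^2\le4$ and $\tr_{P(s)}R_{\gamma'}\ge-K|\gamma'|^2$. Since $P(L)\perp\nabla\varphi$, the last term is at most $CL$. Theorem \ref{prim}(3), applied to $P(s)\oplus\R T$, gives $\tr_{P(s)}\Hess f\le\delta-\Hess f(T,T)$. Therefore
\begin{equation}\label{second}
\tr_P\Hess\Psi\le-\lambda\int_0^Lw\Hess f(T,T)\,ds+CL .
\end{equation}

Put $\zeta(s)=df(\gamma')/|\gamma'|^2$. Since $|\gamma''|\le1$ and $|df|\le1$, we have
$$\zeta'=\Hess f(T,T)+O(1),\qquad \zeta=df(\gamma')+O(L).$$
Integrating by parts and using \eqref{rise}, we get
$$-\int_0^Lw\Hess f(T,T)\,ds=\zeta(0)-\frac1L\int_0^L\zeta\,ds+O(L)\le df(\gamma'(0))-1+CL .$$
Together with \eqref{second}, this proves the lemma.
\end{proof}

We now fix $L$ so small that the term $CL$ in Lemma \ref{gain} is less than $\lambda/4$. Apply Lemma \ref{smooth} to $\psi$ and to the open set $\mathcal O$ of pairs $(q,A)$ with $q\neq0$ and
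$$\tr_PA<-\lambda\big(\tfrac34+\langle df,q\rangle\big)\quad\text{for all $k$-planes }P\subset\ker q .$$
As $\mathcal K\subset\mathcal O$ is compact, there is a number $N$, independent of $\sigma$, such that
$$\tr_PA\le-\lambda\big(\tfrac34+\langle df,q\rangle\big)+N|q^P|^2$$
for all $(q,A)\in\mathcal K$ and all $k$-planes $P$. Here $q^P$ is the restriction of $q$ to $P$. We have
$$\sum m_j|q_j^P|^2=|\bar q^P|^2+\sum m_j|q_j^P-\bar q^P|^2 .$$
So for $1/\sigma\ge N$, formula \eqref{soft} gives
$$\tr_P\Hess\psi_\sigma\le\lambda\big(|d\psi_\sigma|-\tfrac34\big)+N|d\psi_\sigma^P|^2+o(1).$$
Fix a small $\sigma$ and let $\alpha$ be the one form on $M$ induced by $d\psi_\sigma$. For every $k$-plane $P\subset\ker\alpha$,
$$\tr_P\nabla\alpha<\lambda\big(|\alpha|-\tfrac12\big)<\lambda|\alpha|^2 .$$
Finally put
$$\theta=-t\alpha,\qquad t=\frac{\|\xi\|_g}{c(1-\lambda L/2)}\ge\tau .$$
Then $[\theta]=\xi$, and for every $k$-plane $P\subset\ker\theta$,
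$$\tr_P\nabla\theta>-\frac\lambda t|\theta|^2\ge-\frac1n|\theta|^2 .$$
So $\theta$ is $k$-admissible, and Theorem \ref{key} is proved.\qed

\section{Proof of Theorem \ref{sharp}}

We perform a surgery on $S^1\times S^p\times S^{l-1}$, in the spirit of Anderson \cite{An} and Sha--Yang \cite{SY}. To reach the optimal value of $k$ we first create a sharp conical point on $S^1\times S^p$. This step is suggested by Perelman's neck \cite{Pe}. Surgeries and necks with positive $\Ric_k$ were studied by Reiser and Wraith \cite{RW1,RW2}.

\begin{lem}\label{spike}
Let $p\ge2$, $0<s<1/2$ and $\varepsilon>0$. There is a metric on $B=S^1\times S^p$, smooth away from one point, with $\Ric_2\ge-2\varepsilon$ and with diameter bounded by a universal constant. Near the singular point it is the cone $dr^2+s^2r^2g_{S^p}$.
\end{lem}

\begin{proof}
We construct $B$ as a thin hypersurface in $\Sigma\times\R^p$, where $\Sigma$ is an annulus with one corner. Small parameters $\delta,\gamma,\sigma,\eta$ will be chosen in this order.

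\emph{Step 1: the annulus.} Let $o$ be a boundary point of the flat cylinder $(\R/\Z)\times[0,1]$. Solve the Neumann problem for a function $v$ with singularity $-\log d(o,\cdot)$ at $o$, whose Laplacian is a smooth bump function of integral $\pi$ supported in the interior. Multiply the metric by $e^{2\delta v}$ and call the result $\Sigma$. It has bounded diameter, and Gauss curvature $K_\Sigma\ge-\varepsilon/2$ for small $\delta$. It is flat near its boundary, and the boundary is geodesic except at $o$. Near $o$ it is a flat sector of angle $\pi c_1$, where $c_1=1-\delta$.

Choose a function $\varphi$, positive in the interior of $\Sigma$, as follows. Near the smooth boundary circle it is the distance to the boundary. Near $o$ it is $\ell_1\ell_2$, where $\ell_1,\ell_2$ are the distances to the lines containing the two edges of the sector. Along the rest of the boundary loop through $o$, use flat coordinates $(x,y)$, where $0<x<x_0$ is arc length along the loop and $y$ is the distance to it. There we put
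$$\varphi=y\,\big(y\cos\pi\delta+j(x)\sin\pi\delta\big),$$
where $j$ is smooth and concave, $j(x)=x$ near $0$, and $j(x)=x_0-x$ near $x_0$. These formulas agree on the overlaps. For $0<\gamma\le1/4$ the function $\varphi^\gamma$ is concave near $\partial\Sigma$. Put
$$H=-\frac{\Hess\varphi^\gamma}{\varphi^\gamma}=-\gamma\Hess\log\varphi-\gamma^2(d\log\varphi)^2 .$$
Choose $\gamma$ so that $1/\gamma$ is an even integer and $H\ge-\varepsilon g_\Sigma$ throughout the interior.

\emph{Step 2: sharpening the corner.} On a sector $r\le r_0$, $0\le\vartheta\le\pi$ around $o$ we have
\begin{equation}\label{sector}
g_\Sigma=dr^2+c^2r^2d\vartheta^2,\qquad\varphi=r^2\sin(c\vartheta)\sin(c(\pi-\vartheta))
\end{equation}
with $c=c_1$. Define $c_0\in(0,1/6)$ by $\sin\pi c_0=s$. In \eqref{sector} replace $c$ by a function of $t=\log r$ with values in $[c_0,c_1]$ and with $|c'|,|c''|\le\sigma$. We take it equal to $c_1$ for $r\ge r_0/2$, and equal to $c_0$ for $r\le r_1$, where $r_1>0$ depends on $\sigma$.

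Let $m=\min\{\vartheta,\pi-\vartheta\}$ and $Q=dt^2+m^{-2}d\vartheta^2$. If $c$ is constant, then $H\ge\frac\gamma2(\alpha_1^2+\alpha_2^2)$, where
$$\alpha_1=d\log\ell_1=dt+c\cot(c\vartheta)\,d\vartheta,\qquad
\alpha_2=d\log\ell_2=dt-c\cot(c(\pi-\vartheta))\,d\vartheta .$$
Since
$$\alpha_1-\alpha_2=\frac{c\sin(\pi c)}{\sin(c\vartheta)\sin(c(\pi-\vartheta))}\,d\vartheta,$$
the form $\alpha_1^2+\alpha_2^2$ is comparable to $Q$, uniformly for $c\in[c_0,c_1]$.

Now let $c$ vary. The function $\log\varphi-2t-\log(\vartheta(\pi-\vartheta))$ is smooth in $(c,\vartheta)\in[c_0,c_1]\times[0,\pi]$. In the coordinates $(t,\vartheta)$, the only Christoffel symbols involving $c'$ are $\Gamma^t_{\vartheta\vartheta}=-c^2-cc'$ and $\Gamma^\vartheta_{t\vartheta}=1+c'/c$. Hence $H$ differs from its value for constant $c$ by $O(\sigma)Q$, and $K_\Sigma=O(\sigma)r^{-2}$, with constants independent of $\sigma$. So for small $\sigma$ there is $c_2>0$ such that, on $r\le r_0$,
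\begin{equation}\label{conc}
H\ge2|K_\Sigma|\,g_\Sigma,\qquad H\ge c_2(d\log\varphi)^2 .
\end{equation}

\emph{Step 3: the hypersurface.} Put $a=\eta\varphi^\gamma$ and consider $\{(x,z)\in\Sigma\times\R^p:|z|=a(x)\}$. It is given by the equation $|z|^{1/\gamma}=\eta^{1/\gamma}\varphi$, so it is smooth away from $(o,0)$. It suffices to estimate its curvature on the dense set where $a>0$.

Let $W^2=1+|\nabla a|^2$, and let $\kappa_1,\kappa_2$ be the eigenvalues of $H$ relative to $g_\Sigma+da^2$. The principal curvatures are $a\kappa_1/W$, $a\kappa_2/W$ and, with multiplicity $p-1$, $1/(aW)$. By the Gauss equation, the eigenvalues of the curvature operator are among
$$\frac1{a^2W^2},\qquad\frac{\kappa_1}{W^2},\qquad\frac{\kappa_2}{W^2},\qquad\frac{K_\Sigma+a^2\kappa_1\kappa_2}{W^2},$$
and the last one occurs once.

On $r\le r_0$ and for small $\eta$, the inequalities \eqref{conc} give $H\ge|K_\Sigma|(g_\Sigma+da^2)$, and we also have $a^{-2}\ge|K_\Sigma|$. So the sum of any two eigenvalues is nonnegative there. Near the rest of $\partial\Sigma$ we have $K_\Sigma=0$ and $H\ge0$, so all eigenvalues are nonnegative. On the remaining compact part of the interior, all eigenvalues are at least $-\varepsilon$ for small $\eta$. Hence $\Ric_2\ge-2\varepsilon$.

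\emph{Step 4: the conical point.} Over $r\le r_1$ the hypersurface bounds a convex set in $\R^2\times\R^p$, lying over a sector of half angle $\pi c_0/2$. Intersect this set with a solid round cone of half angle $\pi c_0$, whose axis is the bisector of the sector and whose apex is a point of the bisector close to $o$, but different from $o$. For small $\eta$ nothing is removed over $r_1/2\le r\le r_1$. The point $(o,0)$ is removed, and near the apex the intersection coincides with the cone. Round off the edge where the two boundaries meet by taking a regularized maximum of convex defining functions. The modified part is a convex Euclidean hypersurface, so its sectional curvature is nonnegative.

The resulting hypersurface is the boundary of $\Sigma\times D^p$ with its corners rounded, which is $S^1\times S^p$. Its diameter is bounded, and near the apex its metric is $dr^2+s^2r^2g_{S^p}$.
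\end{proof}

\begin{lem}\label{cap}
Let $2\le l\le p$. For small $s>0$ there is a metric on $S^p\times\R^l$ with $\Ric_{p+1}\ge0$ which, outside $S^p\times D^l$, is the product of an end of the cone $dr^2+s^2r^2g_{S^p}$ with a round sphere $S^{l-1}$.
\end{lem}

\begin{proof}
Fix a smooth function $b$ on $[0,\infty)$ with $b(r)=\sin r$ near $0$, with $b''<0$ on $(0,1)$, and constant on $[1,\infty)$. We take $b'(r)=e^{-1/(1-r)}$ just below $r=1$, so that $b'\le-Cb''$ on $[1/3,1]$. Fix a smooth convex function $J$ with $J=0$ on $[0,1/3]$ and $J'=1$ on $[1/2,\infty)$. Put $A=1+sJ$ and consider
$$dr^2+A(r)^2g_{S^p}+b(r)^2g_{S^{l-1}} .$$
For $r\ge1$ this metric has the required form.

Split the tangent space as $V_1\oplus V_2$, where $V_1=TS^p$ and $V_2=T\R^l$. The curvature operator has the eigenvalue $(1-A'^2)/A^2$ on $\Lambda^2V_1$. On $\Lambda^2V_2$ its eigenvalues are among $-b''/b$ and $(1-b'^2)/b^2$. On $V_1\wedge V_2$ they are $-A''/A$ and $-A'b'/(Ab)$.

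The function $N=\max\{A''/A,\ A'b'/(Ab)\}$ vanishes outside $[1/3,1]$, and $N\le Cs\min\{1,-b''/b\}$. So the eigenvalues on $\Lambda^2V_1\oplus\Lambda^2V_2$ are at least $N/(Cs)$, with $C$ independent of $s$. If $\Pi$ is the orthogonal projection onto this subspace, then the curvature operator is at least
$$N\Big(\frac1{Cs}\Pi-\mathrm{Id}\Big).$$
For $v\neq0$ the space $\{e:\Pi(v\wedge e)=0\}$ contains $v$ and has dimension $2$, $l+1$ or $p+1$. So it cannot contain $p+2$ orthonormal vectors $v,e_1,\dots,e_{p+1}$. By compactness, $\sum_j|\Pi(v\wedge e_j)|^2$ has a positive lower bound over all such frames. Hence $\Ric_{p+1}\ge0$ for small $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
By Theorem \ref{basic}(2) we may assume that $p\ge n/2$. Then $l=n-p$ satisfies $2\le l\le p$, and $k\ge p+1$. Let $B^\circ$ be $B=S^1\times S^p$ with an open ball removed, and put
$$M=\partial(B^\circ\times D^l)=(B^\circ\times S^{l-1})\cup(S^p\times D^l).$$

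Take $s$ from Lemma \ref{cap} and the metric on $B$ from Lemma \ref{spike}. Consider the product of $B$ with a round $S^{l-1}$ of any radius. On the orthogonal complement of a unit vector, its Jacobi operator has $l-1$ nonnegative eigenvalues and $p$ further eigenvalues, any two of which have sum at least $-2\varepsilon$. Any $p+1$ eigenvalues include at least two of the second kind. So the product has $\Ric_{p+1}\ge-p\varepsilon$.

Choose the sphere very small, and replace a neighborhood of $\{\text{apex}\}\times S^{l-1}$ by a rescaled copy of $S^p\times D^l$ from Lemma \ref{cap}. This gives a smooth metric on $M$ with $\Ric_{p+1}\ge-p\varepsilon$, and hence with $\Ric_k\ge-k\varepsilon$. Its diameter is bounded independently of $\varepsilon$. Rescaling and letting $\varepsilon\to0$, we obtain the metrics $g_i$.

By van Kampen's theorem, the projection $M\to B^\circ$ induces an isomorphism $\pi_1(M)\simeq\Z$. So every class on $M$ comes from a form $\theta$ on $B$. If $[\theta]\neq0$, then $H^*(B,\theta)=0$ by the K\"unneth formula. The exact sequence of the pair and excision give
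$$H^p(B^\circ,\theta)\simeq H^{p+1}(B,B^\circ;\theta)\simeq\R .$$
The projection $M\to B^\circ$ has a section, so $H^p(M,\theta)\neq0$.

Every finite cover of $M$ has first Betti number $1$. By Theorem \ref{basic}(4), its $p$-th Morse--Novikov cohomology is nonzero for every nonzero class. On a bundle over the circle, the Wang sequence gives vanishing for all but finitely many multiples of the class of the fibration. So no finite cover of $M$ is such a bundle. Finally, if $n=2p$, then $\chi(M)=2\chi(B^\circ)=2(-1)^p$.
\end{proof}

\end{document}
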